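\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{esint}
\usepackage{hyperref}
\usepackage{enumerate}

\allowdisplaybreaks

\newcommand{\ud}[0]{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\bddlin}[0]{\mathscr{L}}
\newcommand{\BMO}[0]{\operatorname{BMO}}
\newcommand{\supp}[0]{\operatorname{supp}}
\newcommand{\loc}[0]{\operatorname{loc}}
\newcommand{\osc}[0]{\operatorname{osc}}
\newcommand{\lip}[0]{\operatorname{lip}}
\newcommand{\dist}[0]{\operatorname{dist}}
\newcommand{\rank}[0]{\operatorname{rank}}
\newcommand{\tr}[0]{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\eps}[0]{\varepsilon}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
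\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Individual singular values of commutators]{Lipschitz approximation in BMO, and\\ the individual singular values of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Commutator, singular value, mean oscillation, $K$-functional, Poincar\'e inequality}
\subjclass[2020]{42B20, 42B35, 46E36, 47B06, 47B10, 47B47}

\begin{abstract}
In dimensions above one, the singular values of the commutator $[b,T]$ of a function $b$ and a singular integral $T$ are mainly understood through their norms. From Janson--Wolff and Rochberg--Semmes to the recent abstract framework of Hyt\"onen [arXiv:2604.22474], a Schatten norm of $[b,T]$ is matched with a function space norm of $b$.

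We determine the size of each singular value. In dimension $d>1$, the $n$th singular value of $[b,T]$ is comparable to the $n$th largest mean oscillation of $b$ over dyadic balls, and to the $K$-functional of $b$ between $\BMO$ and $\dot W^{1,d}$ at the point $n^{-1/d}$, uniformly in $n$ and $b$. Up to constants, the sequences that occur are exactly the decreasing sequences $s_n$ for which $n^{1/d}s_n$ increases. These results appear to be new already for the Riesz transforms on $\R^d$.

The comparison with mean oscillations is proved on metric spaces with a Poincar\'e inequality, for an arbitrary doubling measure, and for the approximation numbers on weighted $L^q$ spaces. It characterises the membership of $[b,T]$ in every operator ideal on $L^2$, and it removes the {\em a priori} assumption from the rough spectral asymptotics of Hyt\"onen [arXiv:2609.30961].
\end{abstract}

\maketitle

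\tableofcontents

\section{Introduction}

The commutator
\begin{equation*}
  [b,T]f:=bTf-T(bf)
\end{equation*}
with a non-degenerate singular integral $T$ turns the oscillation of a function $b$ into the size of an operator. It is bounded exactly when $b\in\BMO$ \cite{CRW}, and compact exactly when $b$ has vanishing mean oscillation \cite{Uchiyama}. Finer information is carried by the singular values $a_n([b,T])$ (Definition \ref{def:an}), which measure the size of a differential in Connes' quantised calculus \cite[Chapter IV]{Connes}.

For the Hilbert transform, these numbers are understood one by one: the theorem of Adamjan, Arov and Kre\u{\i}n \cite{AAK} expresses them through the distances in $\BMO$ from $b$ to the rational functions of given degree; see \cite{Peller}. On $\R^d$ with $d\geq 2$, the theory has instead been developed one Schatten class at a time. Janson and Wolff \cite{JW} showed that $[b,T]\in S^p$ is a Besov condition for $p>d$ and forces $b$ to be constant for $p\leq d$. Rochberg and Semmes \cite{RS:end,RS:NWO} treated the Lorentz scale. The critical condition $[b,T]\in S^{d,\infty}$ is equivalent to $b\in\dot W^{1,d}$ \cite{CST,Frank,LMSZ}, and for such $b$ and specific $T$ the limit of $n^{1/d}a_n([b,T])$ is known \cite{FSZ}.

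After extensions to Heisenberg and Carnot groups \cite{FLMSZ,LXY} and to the Bessel setting \cite{FLLX,FLSZ}, Hyt\"onen \cite{Hyt:Sp,Hyt:Osc}, partly with Korte \cite{HKo}, brought the norm estimates into a common framework of metric measure spaces. Its basic principle is the equivalence
\begin{equation}\label{eq:norms}
  \Norm{(a_n([b,T]))_{n\geq 1}}{\ell^{p,s}}\sim\Norm{(\omega_n(b))_{n\geq 1}}{\ell^{p,s}},
\end{equation}
where $\omega_n(b)$ is the $n$th largest of the mean oscillations of $b$ over the balls attached to a system of dyadic cubes (Definition \ref{def:omega}). More recently, he proved in the Ahlfors $d$-regular case that $a_n([b,T])$ has the exact order $n^{-1/d}$ for large $n$, when $b$ is a non-constant function that is assumed to lie in the critical Sobolev space \cite{Hyt:rough}.

The question behind \eqref{eq:norms} is whether the two sequences are comparable {\em term by term}, for every $b$. Norm estimates cannot decide this. For the Hilbert transform, \eqref{eq:norms} holds for all $p\in(1,\infty)$, but $b(x)=(1+x^2)^{-1}$ has a commutator of finite rank, while no $\omega_n(b)$ vanishes. We show that the answer is positive as soon as the dimension exceeds one.

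The new ingredient is the following decomposition of the multiplier. Here and below, implied constants may depend on the fixed data (the space, the measures, the dyadic system, the operator, the exponents and the weight), but never on $b$ or $n$. The notation is explained in Section \ref{sec:basic}.

\begin{proposition}\label{prop:dec}
Let $\mu$ be a doubling measure on a metric space $(X,\rho)$ with a dyadic system $\D$. Let $b\in L^1_{\loc}(\mu)$, $n\geq 1$ and $\omega_n(b)<t<\infty$. Then there are a family $\Omega\subset\D$ of at most $2n$ cubes and a Lipschitz function $g$ of bounded support such that
\begin{equation}\label{eq:dec}
  \Norm{b-g}{\BMO(\mu)}\lesssim t,\qquad
  \lip g\lesssim t\sum_{Q\in\Omega}\frac{1_{3Q}}{\ell(Q)}.
\end{equation}
\end{proposition}

The point is that the $n-1$ largest oscillations of $b$ do not appear in \eqref{eq:dec} at all. When a Poincar\'e inequality is available, the bound for $\lip g$ controls all oscillations of $g$, and therefore the large oscillations of $b$, in terms of $\omega_n(b)$ alone. This rigidity leads to our main result.

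\begin{theorem}\label{thm:main}
Let $d,q\in(1,\infty)$, let $(X,\rho)$ be a metric space, and assume that
\begin{enumerate}[\rm(i)]
  \item\label{it:meas} $\mu$ and $\nu$ are doubling measures on $X$, and $(X,\rho,\nu)$ has lower dimension $d$ and supports the $(1,d)$-Poincar\'e inequality;
  \item\label{it:sep} an $r$-separated subset of a ball of radius $r'\geq r$ has at most $C(r'/r)^\Delta$ points;
  \item\label{it:CZ} $T\in\bddlin(L^2(\mu))$ has a non-degenerate standard kernel (Definition \ref{def:CZK}), whose H\"older exponent $\eta$ satisfies
\begin{equation}\label{eq:eta}
  \frac{\eta}{\Delta}+\frac{1}{\max\{q,q'\}}>\frac1d.
\end{equation}
\end{enumerate}
Let $w\in A_q(\mu)$, and let $a_n$ denote the approximation numbers of operators on $L^q(w)$.
\begin{enumerate}[\rm(1)]
  \item\label{it:term} For all $b\in L^1_{\loc}(\mu)$ and all $n\geq 1$,
\begin{equation*}
  a_n([b,T])\sim\omega_n(b).
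\end{equation*}
  \item\label{it:mono} For all $b\in L^1_{\loc}(\mu)$ and all $1\leq m\leq n$,
\begin{equation*}
  m^{\frac1d}a_m([b,T])\lesssim n^{\frac1d}a_n([b,T]).
\end{equation*}
  \item\label{it:K} If $\nu$ is Ahlfors $d$-regular, then for all $b\in L^1_{\loc}(\mu)$ and all $n\geq 1$,
\begin{equation*}
  a_n([b,T])\sim K_n(b):=\inf_{g\text{ Lipschitz}}
  \Big(\Norm{b-g}{\BMO(\mu)}+n^{-\frac1d}\Norm{\lip g}{L^d(\nu)}\Big).
\end{equation*}
  \item\label{it:inv} Let $\nu$ be Ahlfors $d$-regular. If $s_n>0$ is non-increasing and $n^{\frac1d}s_n$ is non-decreasing, then there is a bounded Lipschitz function $b$ with
\begin{equation*}
  a_n([b,T])\sim s_n\qquad\text{for all }n\geq 1,
\end{equation*}
where the constants do not depend on the sequence.
\end{enumerate}
\end{theorem}

For $q=2$ and $\Delta=d$, condition \eqref{eq:eta} reads $\eta>1-\frac d2$, as in \cite[Theorem 1.4]{Hyt:Osc}. The assumptions are then those of the cut-off part of that theorem, except that no relation between $\mu$ and $\nu$ is required. For $\eta=1$ and $\Delta=d$, every $q\in(1,\infty)$ is allowed.

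\begin{remark}
\eqref{it:term}: The case $n=1$ is the characterisation of boundedness, whose upper half is an input to our proof. The limit $n\to\infty$ gives the distance to the operators of finite rank. Taking norms gives \eqref{eq:norms} for all $p,s>0$. For Hankel operators on Bergman spaces, termwise estimates under regularity assumptions on the comparison sequence appear in \cite{BEMN}. Here, no assumption on $\omega_n(b)$ is made: its regularity is part of the conclusion.

\eqref{it:mono}: This is a finitary form of the cut-off of \cite{JW}. Already the case $m=1$ says that no non-zero commutator can be approximated by operators of rank less than $n$ with a relative error below $cn^{-1/d}$.

\eqref{it:K} and \eqref{it:inv}: Since there are no non-zero commutators of finite rank, the theorem of \cite{AAK} cannot extend literally, and the $K$-functional takes over the role of rational approximation. By \eqref{it:mono}, the numbers $a_n=a_n([b,T])$ are comparable to $s_n:=\sup_m a_m\min\{1,(m/n)^{1/d}\}$, which has the two monotonicity properties in \eqref{it:inv}. Thus \eqref{it:mono} and \eqref{it:inv} together identify, up to constants, all sequences of singular values of commutators.
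\end{remark}

On a Hilbert space, the singular values determine the membership in all operator ideals, and we obtain:

\begin{corollary}\label{cor:ideal}
Let the assumptions of Theorem \ref{thm:main} hold with $q=2$, and let $b\in L^1_{\loc}(\mu)$.
\begin{enumerate}[\rm(1)]
  \item\label{it:ideal} The commutator $[b,T]$ belongs to a two-sided ideal of $\bddlin(L^2(w))$ if and only if the diagonal operator with entries $\omega_n(b)$ does.
  \item\label{it:factor} Let $S$ satisfy assumption \eqref{it:CZ}, possibly without non-degeneracy. If $[b,T]$ is compact, then $[b,S]=U[b,T]V$ for some operators with $\Norm{U}{}\Norm{V}{}\lesssim 1$.
  \item\label{it:liminf} Whether or not the two sides are finite,
\begin{equation*}
  \liminf_{n\to\infty}n^{\frac1d}a_n([b,T])\sim\Norm{[b,T]}{S^{d,\infty}(L^2(w))}.
\end{equation*}
In particular, the lower limit vanishes only if $b$ is constant almost everywhere.
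\end{enumerate}
\end{corollary}

In \cite{Hyt:rough}, part \eqref{it:liminf} is proved for Ahlfors regular $\nu$ that is $A_\infty$-equivalent to $\mu$, under the {\em a priori} assumption that $[b,T]\in S^{d,\infty}$. Finally, we spell out the result in two familiar situations, where only classical function spaces are needed.

\begin{corollary}\label{cor:concrete}
Let $d\geq 2$. Let $T$ be either a Riesz transform on $X=\R^d$ with $\ud\mu=\ud x$, or a Bessel--Riesz transform $\partial_j(-\Delta-2\lambda x_d^{-1}\partial_d)^{-\frac12}$ on $X=\R^d_+$ with $\ud\mu=x_d^{2\lambda}\ud x$ and $\lambda>0$. For all $q\in(1,\infty)$ and $w\in A_q(\mu)$, the approximation numbers on $L^q(w)$ satisfy
\begin{equation*}
  a_n([b,T])\sim\inf_{g\in\dot W^{1,d}(X)}
  \Big(\Norm{b-g}{\BMO(X)}+n^{-\frac1d}\Norm{\nabla g}{L^d(X)}\Big)
\end{equation*}
for all $b\in L^1_{\loc}(\mu)$ and $n\geq 1$, where the norms on the right are taken with respect to the Lebesgue measure.
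\end{corollary}

Section \ref{sec:basic} fixes the definitions and states the results that we quote. Proposition \ref{prop:dec} is proved in Section \ref{sec:dec}. In Section \ref{sec:osc}, we establish parts \eqref{it:mono} to \eqref{it:inv} of Theorem \ref{thm:main} with $\omega_n(b)$ in place of $a_n([b,T])$. Operators enter in Section \ref{sec:main}, which completes the proof of the theorem. The corollaries are deduced in Section \ref{sec:cor}, and Section \ref{sec:comments} relates the method to earlier ones.

\section{Basic definitions}\label{sec:basic}

\begin{definition}\label{def:an}
The approximation numbers of a bounded operator $A$ on a Banach space are
\begin{equation*}
  a_n(A):=\inf\{\Norm{A-F}{}:\rank F<n\},\qquad n\geq 1.
\end{equation*}
On a Hilbert space, these are the singular values, and $\Norm{A}{S^{d,\infty}}:=\sup_n n^{\frac1d}a_n(A)$. For a countable family $\lambda=(\lambda_Q)_Q$ of non-negative numbers, we write
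\begin{equation*}
  \lambda_n^*:=\inf\big\{t>0:\#\{Q:\lambda_Q>t\}<n\big\},\qquad
  \Norm{\lambda}{\ell^{d,\infty}}:=\sup_{n\geq 1}n^{\frac1d}\lambda_n^*.
\end{equation*}
\end{definition}

\begin{definition}
A Borel measure $\sigma$ on $(X,\rho)$ is doubling if balls have finite positive measure and $\sigma(B(x,2r))\lesssim\sigma(B(x,r))$. It has lower dimension $d$ if
\begin{equation*}
  \frac{\sigma(B(x,r'))}{\sigma(B(x,r))}\gtrsim\Big(\frac{r'}{r}\Big)^d,\qquad 0<r\leq r'<\infty,
\end{equation*}
which forces $X$ to be unbounded. It is Ahlfors $d$-regular if $\sigma(B(x,r))\sim r^d$. The space $L^1_{\loc}(\sigma)$ consists of the functions that are integrable on every ball, and
\begin{equation*}
  \ave{f}_E^\sigma:=\fint_E f\ud\sigma,\qquad
  \osc_\sigma(f;E):=\inf_{z\in\C}\fint_E\abs{f-z}\ud\sigma.
\end{equation*}
The supremum of $\osc_\sigma(f;B)$ over all balls is $\Norm{f}{\BMO(\sigma)}$.
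\end{definition}

For doubling $\sigma$, the maximal operator $M^\sigma_uf(x):=\sup_{B\owns x}(\fint_B\abs{f}^u\ud\sigma)^{1/u}$ is bounded on $L^p(\sigma)$ whenever $p>u$.

\begin{definition}
The space $(X,\rho,\nu)$ supports the $(1,p)$-Poincar\'e inequality if there is $\lambda\geq 1$ such that all Lipschitz functions $f$ and all balls satisfy
\begin{equation*}
  \osc_\nu(f;B(x,r))\lesssim r\Big(\fint_{B(x,\lambda r)}(\lip f)^p\ud\nu\Big)^{\frac1p},
\end{equation*}
where $\lip f(x):=\liminf_{r\to 0}r^{-1}\sup_{\rho(x,y)\leq r}\abs{f(x)-f(y)}$.
\end{definition}

In a complete doubling space, the $(1,d)$-Poincar\'e inequality with $d>1$ implies the $(1,d_-)$-Poincar\'e inequality for some $d_-\in[1,d)$; this is \cite[Theorem 1.0.1]{KZ}, see \cite[Section 2]{HKo} for the present formulation. Lipschitz functions extend uniquely to the completion of $X$, with the same $\lip f$ at the points of $X$, and $\nu$ extends by $\nu(E):=\nu(E\cap X)$. The inequality thus holds on $X$ if and only if it holds on the completion. Under assumption \eqref{it:meas}, we can therefore fix such an exponent $d_-<d$.

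\begin{definition}\label{def:CZK}
Let $V(x,y):=\mu(B(x,\rho(x,y)))$. An operator $T\in\bddlin(L^2(\mu))$ has a standard kernel $K$ of H\"older exponent $\eta\in(0,1]$ if $Tf(x)=\int K(x,y)f(y)\ud\mu(y)$ for $x\notin\supp f$, where $\abs{K(x,y)}\lesssim V(x,y)^{-1}$ and
\begin{equation*}
  \abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}
  \lesssim\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)^\eta\frac{1}{V(x,y)}
\end{equation*}
for $\rho(x,x')\ll\rho(x,y)$. The kernel is non-degenerate if each $x\in X$ and $r>0$ admit a point $y$ with $\rho(x,y)\sim r$ and $\abs{K(x,y)}+\abs{K(y,x)}\gtrsim V(x,y)^{-1}$.
\end{definition}

\begin{definition}
For a positive function $w$, let $\ud\sigma_1:=w\ud\mu$ and $\ud\sigma_2:=w^{1-q'}\ud\mu$, and let $L^q(w):=L^q(\sigma_1)$. We write $w\in A_q(\mu)$ if all balls satisfy
\begin{equation}\label{eq:Aq}
  \sigma_1(B)^{\frac1q}\sigma_2(B)^{\frac{1}{q'}}\lesssim\mu(B).
\end{equation}
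In this case, both $\sigma_1$ and $\sigma_2$ are doubling.
\end{definition}

The only commutator estimate that we quote in the proof of Theorem \ref{thm:main} is the upper bound of \cite{CRW}, in its weighted form on spaces of homogeneous type (see \cite{DGKLWY}): if $T\in\bddlin(L^2(\mu))$ has a standard kernel and $w\in A_q(\mu)$, then
\begin{equation}\label{eq:CRW}
  \Norm{[b,T]}{\bddlin(L^q(w))}\lesssim\Norm{b}{\BMO(\mu)}.
\end{equation}
For $b\notin\BMO(\mu)$, we put $a_n([b,T]):=\infty$. This is the only reasonable convention: we will see at the end of Section \ref{sec:main} that no bounded operator has the kernel of $[b,T]$ in this case.

\begin{definition}\label{def:cubes}
A dyadic system $\D=\bigcup_{k\in\Z}\D_k$ consists of partitions $\D_k$ of $X$ into Borel sets, called cubes, with the following properties for some $c_0,\delta\in(0,1)$ and $\ell_0>0$:
\begin{enumerate}[\rm(a)]
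  \item each $Q\in\D_k$ is the union of at least two cubes of $\D_{k+1}$, its children;
  \item each $Q\in\D_k$ has a centre $z_Q$ with $B(z_Q,c_0\ell_k)\subset Q\subset B(z_Q,\ell_k)$, where $\ell(Q):=\ell_k:=\ell_0\delta^k$.
\end{enumerate}
We write $\Lambda Q:=B(z_Q,\Lambda\ell(Q))$, and $Q_k(x)$ for the cube of $\D_k$ that contains $x$.
\end{definition}

In a doubling space, \cite[Theorem 2.2]{HKa} provides nested partitions with property (b), for a fixed $c_0$ and every small $\delta$. If a cube $Q$ had only one child, then $B(z_Q,c_0\ell(Q))\subset B(z_Q,2\delta\ell(Q))$, and a positive lower dimension rules this out for small $\delta$. Thus dyadic systems exist under assumption \eqref{it:meas}, and we fix any one of them. On $\R^d$ and $\R^d_+$, the usual dyadic cubes will do.

If $\sigma$ is doubling, then every child $Q'$ of $Q$ satisfies $\sigma(Q')\gtrsim\sigma(Q)$. As there are at least two children, it follows that
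\begin{equation}\label{eq:tau}
  \sigma(Q')\leq\tau\,\sigma(Q),\qquad\tau=\tau_\sigma<1.
\end{equation}

\begin{definition}\label{def:omega}
Fix any $c\geq 6$ and let $B_Q:=cQ$. The oscillation numbers of $b\in L^1_{\loc}(\mu)$ are
\begin{equation*}
  \omega_n(b):=\lambda_n^*,\qquad\text{where}\quad\lambda_Q:=\osc_\mu(b;B_Q),\quad Q\in\D.
\end{equation*}
\end{definition}

Since the mean oscillation is a seminorm, we have
\begin{equation}\label{eq:triangle}
  \omega_n(b)\leq\Norm{b-g}{\BMO(\mu)}+\omega_n(g).
\end{equation}

\section{Proof of Proposition \ref{prop:dec} on Lipschitz approximation}\label{sec:dec}

We call a family $\mathscr Q\subset\D$ {\em sparse} if one can choose a child $\hat Q$ of each $Q\in\mathscr Q$ so that the cubes $\hat Q$ are pairwise disjoint. The following way of counting in a tree is familiar from adaptive approximation; cf.\ \cite{CDPX}.

\begin{lemma}\label{lem:tree}
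Let $\mathscr S\subset\D$ be finite. Let $\mathscr H$ consist of all cubes that contain a member of $\mathscr S$, and let $\mathscr J$ consist of all cubes with at least two children in $\mathscr H$. Then $\mathscr H\setminus\mathscr J$ is sparse, and $\#\mathscr J\leq\#(\mathscr S\setminus\mathscr J)$. In particular, $\mathscr S$ has a sparse subfamily with at least $\frac12\#\mathscr S$ members.
\end{lemma}

\begin{proof}
Each $Q\in\mathscr H\setminus\mathscr J$ has a child $\hat Q\notin\mathscr H$. If $\hat Q\subsetneq\hat P$, then $Q\subset\hat P$ and hence $\hat P\in\mathscr H$, which is false. If $\hat Q=\hat P$, then $Q=P$. Thus the chosen children are disjoint.

The cubes of $\mathscr H$ with no child in $\mathscr H$ form a family $\mathscr M\subset\mathscr S\setminus\mathscr J$. The numbers $N_k:=\#(\mathscr H\cap\D_k)$ vanish for large $k$ and satisfy
\begin{equation*}
  N_{k+1}-N_k\geq\#(\mathscr J\cap\D_k)-\#(\mathscr M\cap\D_k).
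\end{equation*}
Summing over $k\geq k_0$ and letting $k_0\to-\infty$, we get $\#\mathscr J\leq\#\mathscr M$. The subfamily in the last claim is $\mathscr S\setminus\mathscr J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
The family $\mathscr S:=\{Q\in\D:\osc_\mu(b;B_Q)>t\}$ has fewer than $n$ members. With $\mathscr H$ and $\mathscr J$ as in Lemma \ref{lem:tree}, let $\Omega:=\mathscr S\cup\mathscr J\subset\mathscr H$. Then $\#\Omega\leq 2n$, and $\mathscr H\setminus\Omega$ is sparse. Let $\Omega_k$ and $H_k$ be the unions of the cubes in $\Omega\cap\D_k$ and $\mathscr H\cap\D_k$, respectively. Thus $\Omega_k\subset H_k\subset H_{k-1}$. The distance to the empty set is understood to be infinite.

{\em Step 1: Construction.} Normalising the functions $(2-\rho(\cdot,z_Q)/\ell_k)_+$ by their sum, we obtain a partition of unity $(\psi_Q)_{Q\in\D_k}$ with $0\leq\psi_Q\leq 1_{2Q}$ and Lipschitz constants $O(1/\ell_k)$. Define
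\begin{equation*}
  b_k:=\sum_{Q\in\D_k}\ave{b}_Q^\mu\psi_Q,\qquad
  \theta_k:=\Big(1-\frac{\dist(\cdot,\Omega_k)}{\ell_k}\Big)_+,\qquad
  g_m:=\sum_{k<m}\theta_k(b_{k+1}-b_k).
\end{equation*}
Only finitely many $\theta_k$ are non-zero. We let $g$ be the common value of $g_m$ for all large $m$; this is a Lipschitz function of bounded support.

Suppose that $P:=Q_k(x)\notin\mathscr S$, that $\rho(x,y)<2\ell_k$, and that $j\in\{k,k+1\}$. The boundedly many cubes $Q\in\D_j$ with $\psi_Q(x)+\psi_Q(y)>0$ lie in $6P\subset B_P$, so that $\abs{\ave{b}_Q^\mu-\ave{b}_P^\mu}\lesssim t$ by doubling. Since $\sum_Q\psi_Q=1$, it follows that
\begin{equation}\label{eq:good}
  \abs{b_j(y)-\ave{b}_P^\mu}\lesssim t,\qquad
  \abs{b_j(x)-b_j(y)}\lesssim t\,\frac{\rho(x,y)}{\ell_k}.
\end{equation}
Note that the hypothesis $Q_k(x)\notin\mathscr S$ holds whenever $\theta_k(x)\neq 1$.

{\em Step 2: The bound for $\lip g$.} Let $\rho(x,y)<2\ell_m$, and write $\partial f:=f(x)-f(y)$. The product rule and summation by parts give
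\begin{equation}\label{eq:parts}
\begin{split}
  \partial g_m &=\theta_{m-1}(x)\,\partial b_m+\sum_{k<m}E_k, \\
  E_k &:=\partial\theta_k\cdot(b_{k+1}-b_k)(y)+(\theta_{k-1}-\theta_k)(x)\cdot\partial b_k.
\end{split}
\end{equation}
If $\partial\theta_k\neq 0$, then $\theta_k(x)\neq 1$ or $\theta_k(y)\neq 1$, and \eqref{eq:good} shows that $\abs{(b_{k+1}-b_k)(y)}\lesssim t$. If $\theta_{k-1}(x)\neq\theta_k(x)$, then one of these numbers differs from $1$, and \eqref{eq:good}, in generation $k-1$ or $k$, shows that $\abs{\partial b_k}\lesssim t\rho(x,y)/\ell_k$. Hence
\begin{equation}\label{eq:Ek}
  \abs{E_k}\lesssim t\,\frac{\rho(x,y)}{\ell_k},\qquad k<m.
\end{equation}

Take $m$ so large that $g_m=g$ and $\theta_{m-1}=0$. When $y$ is close enough to $x$, the term $E_k$ vanishes unless $x\in 3Q$ for some $Q\in\Omega$ of generation $k-1$ or $k$. Thus \eqref{eq:parts} and \eqref{eq:Ek} give the second estimate in \eqref{eq:dec}.

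{\em Step 3: The bound in $\BMO$.} Let $B=B(x_0,r)$, and now choose $m$ with $\ell_{m+1}<r\leq\ell_m$. For $x,y\in B$, we have
\begin{equation*}
  \abs{\partial(b_m-g_m)}\leq(1-\theta_{m-1}(x))\abs{\partial b_m}+\sum_{k<m}\abs{E_k}\lesssim t
\end{equation*}
by \eqref{eq:parts}, \eqref{eq:good} and \eqref{eq:Ek}. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
  \int_B\abs{h}\ud\mu\lesssim t\mu(B),\qquad h:=(b-g)-(b_m-g_m).
\end{equation}

For $x\in X$, let $k(x)$ be the least $k\geq m$ with $\dist(Q_k(x),H_k)\geq\ell_k$. It exists, because $H_k=\varnothing$ for large $k$. The stopping cubes $Q_{k(x)}(x)$ partition $X$, and none of them is in $\mathscr S$. For $k\geq k(x)$, we have $\Omega_k\subset H_{k(x)}$ and hence $\theta_k(x)=0$. Consequently,
\begin{equation}\label{eq:h}
  h(x)=(b-b_{k(x)})(x)+\sum_{m\leq k<k(x)}(1-\theta_k(x))(b_{k+1}-b_k)(x).
\end{equation}
By \eqref{eq:good}, the absolute value of the first term has integral $O(t\mu(P))$ over each stopping cube $P$. The stopping cubes that meet $B$ lie in $B(x_0,3\ell_m)$, so this term is consistent with \eqref{eq:goal}.

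By \eqref{eq:good} again, the sum in \eqref{eq:h} is at most a constant times $t\sum_{m\leq k<k(x)}(1-\theta_k(x))$. If this sum is not empty, the minimality of $k(x)$ provides a point $y\in H_{k(x)-1}$ with $\rho(x,y)<3\ell_{k(x)-1}$. For $m\leq k<k(x)$, the cube $Q:=Q_k(y)$ belongs to $\mathscr H$, and $x\in 4Q$. If $Q\in\Omega$, then
\begin{equation*}
  1-\theta_k(x)\leq\frac{\rho(x,y)}{\ell_k}\leq 3\delta^{k(x)-1-k},
\end{equation*}
and these numbers have a bounded sum. Therefore
\begin{equation*}
  \sum_{m\leq k<k(x)}(1-\theta_k(x))\lesssim 1+\sum_{Q\in\mathscr H\setminus\Omega,\ \ell(Q)\leq\ell_m}1_{4Q}(x).
\end{equation*}
The cubes that contribute for $x\in B$ lie in $B(x_0,6\ell_m)$. They satisfy $\mu(4Q)\lesssim\mu(\hat Q)$, where the children $\hat Q$ are disjoint by sparseness. The right-hand side thus has integral $O(\mu(B))$ over $B$, and \eqref{eq:goal} follows.
\end{proof}

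\section{The structure of the oscillation numbers}\label{sec:osc}

In this section, we work under assumptions \eqref{it:meas} and \eqref{it:sep} of Theorem \ref{thm:main}. We first estimate the oscillations of the Lipschitz part of the decomposition. As this function is continuous, they may be measured with any doubling measure; this is why no $A_\infty$ relation is needed. The proof combines telescoping along chains of cubes, as in \cite{BS,BP}, with the maximal function approach to weak-type bounds for oscillations, cf.\ \cite{Frank,RS:end}.

\begin{lemma}\label{lem:g}
Let $\sigma$ be a doubling measure, $\Lambda\geq 1$ and $R>\max\{d,\Delta\}$. For a Lipschitz function $g$, let
\begin{equation*}
  \lambda_Q:=\Big(\fint_{\Lambda Q}\abs{g-\ave{g}_Q^\nu}^R\ud\sigma\Big)^{\frac1R},\qquad Q\in\D.
\end{equation*}
\begin{enumerate}[\rm(1)]
  \item\label{it:g1} If $\lip g\lesssim t\sum_{Q\in\Omega}\ell(Q)^{-1}1_{3Q}$, where $\#\Omega\leq 2n$, then
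\begin{equation*}
  \lambda_m^*\lesssim t\Big[\Big(\frac nm\Big)^{\frac1d}+\Big(\frac nm\Big)^{\frac1R}\Big]\qquad\text{for all }m\geq 1.
\end{equation*}
  \item\label{it:g2} If $\nu$ is Ahlfors $d$-regular, then $\lambda_m^*\lesssim m^{-\frac1d}\Norm{\lip g}{L^d(\nu)}$ for all $m\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_P:=\osc_\nu(g;(\Lambda+2)P)$. If $Q\in\D_k$ and $x\in\Lambda Q$, then $Q_k(x)\subset(\Lambda+2)Q$, and the $\nu$-averages of $g$ over $Q_{k+j}(x)$ converge to $g(x)$. Hence
\begin{equation*}
  \abs{g(x)-\ave{g}_Q^\nu}\lesssim\alpha_Q+\sum_{j\geq 0}\alpha_{Q_{k+j}(x)}.
\end{equation*}
By \eqref{eq:tau}, a cube $P\in\D_{k+j}$ that meets $\Lambda Q$ has $\sigma(P)\lesssim\tau^j\sigma(\Lambda Q)$. Minkowski's inequality gives
\begin{equation}\label{eq:G}
  \lambda_Q\lesssim(G\alpha)_Q:=\sum_{j\geq 0}\tau^{\frac jR}
  \Big(\sum_{P\in\D_{k+j},\ P\cap\Lambda Q\neq\varnothing}\abs{\alpha_P}^R\Big)^{\frac1R}.
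\end{equation}
For each $j$, a given $P$ occurs for boundedly many $Q$, uniformly in $j$. The sublinear operator $G$ is thus bounded on $\ell^1$ and on $\ell^R$, and then on $\ell^{d,\infty}$ by Marcinkiewicz interpolation.

Next, we claim that every $F\in L^d(\nu)$ satisfies
\begin{equation}\label{eq:weak}
  \Norm{\alpha^F}{\ell^{d,\infty}}\lesssim\Norm{F}{L^d(\nu)},\qquad
  \alpha^F_P:=\nu(P)^{\frac1d}\inf_P M^\nu_{d_-}F.
\end{equation}
Indeed, if $x\in P$ and $\alpha^F_P>s$, then $\nu(P)^{-1}<(M^\nu_{d_-}F(x)/s)^d$. By \eqref{eq:tau}, the numbers $\nu(P)^{-1}$ grow geometrically along the cubes that contain $x$. Therefore
\begin{equation*}
  \#\{P:\alpha^F_P>s\}=\int_X\sum_{P:\,\alpha^F_P>s}\frac{1_P}{\nu(P)}\ud\nu
  \lesssim s^{-d}\int_X(M^\nu_{d_-}F)^d\ud\nu\lesssim s^{-d}\Norm{F}{L^d(\nu)}^d.
\end{equation*}

Finally, the Poincar\'e inequality says, for some fixed $\Lambda'\geq 1$, that
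\begin{equation}\label{eq:PI}
  \alpha_P\lesssim\ell(P)\Big(\fint_{\Lambda'P}(\lip g)^{d_-}\ud\nu\Big)^{\frac{1}{d_-}}.
\end{equation}

\eqref{it:g2}: Here $\ell(P)\sim\nu(P)^{1/d}$, so $\alpha\lesssim\alpha^F$ with $F=\lip g$. We conclude by \eqref{eq:G} and \eqref{eq:weak}.

\eqref{it:g1}: Let $\Omega(P)$ consist of the cubes $Q\in\Omega$ for which $3Q$ meets $\Lambda'P$. If $Q\in\Omega(P)$ and $\ell(Q)\leq\ell(P)$, then $\ell(P)/\ell(Q)\lesssim(\nu(P)/\nu(Q))^{1/d}$ by the lower dimension. On $\Lambda'P$, we thus have $\ell(P)\lip g\lesssim t(\nu(P)^{1/d}F+\xi_P)$, where
\begin{equation*}
  F:=\sum_{Q\in\Omega}\frac{1_{3Q}}{\nu(Q)^{1/d}},\qquad
  \xi_P:=\sum_{Q\in\Omega(P),\ \ell(Q)>\ell(P)}\frac{\ell(P)}{\ell(Q)}.
\end{equation*}
By \eqref{eq:PI}, it follows that $\alpha\lesssim t(\alpha^F+\xi)$. Both $F(x)$ and $\xi_P$ are sums with boundedly many non-zero terms in each generation, and the terms decay geometrically as $\ell(Q)$ grows. Each sum is therefore comparable to its largest term. This gives
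\begin{equation}\label{eq:F}
  \Norm{F}{L^d(\nu)}^d\lesssim\sum_{Q\in\Omega}\frac{\nu(3Q)}{\nu(Q)}\lesssim n,\qquad
  \Norm{\xi}{\ell^R}^R\lesssim\sum_{Q\in\Omega}\sum_{j\geq 1}\delta^{-j\Delta}\delta^{jR}\lesssim n,
\end{equation}
where assumption \eqref{it:sep} was used to count the cubes $P$ with $Q\in\Omega(P)$ and $\ell(P)=\delta^j\ell(Q)$. By \eqref{eq:G}, we have $\lambda\lesssim t(G\alpha^F+G\xi)$, where $\Norm{G\alpha^F}{\ell^{d,\infty}}\lesssim n^{1/d}$ and $\Norm{G\xi}{\ell^R}\lesssim n^{1/R}$. This implies the claim.
\end{proof}

\begin{proposition}\label{prop:omega}
Parts \eqref{it:mono}, \eqref{it:K} and \eqref{it:inv} of Theorem \ref{thm:main} hold with $\omega_n(b)$ in place of $a_n([b,T])$. In particular,
\begin{equation}\label{eq:mono}
  \omega_m(b)\lesssim\Big(\frac nm\Big)^{\frac1d}\omega_n(b),\qquad 1\leq m\leq n.
\end{equation}
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:g} with $\sigma=\mu$ and $\Lambda=c$, so that $\omega_m(g)\leq\lambda_m^*$.

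\eqref{it:mono}: Let $t>\omega_n(b)$, and let $g$ be given by Proposition \ref{prop:dec}. For $m\leq n$, \eqref{eq:triangle} and Lemma \ref{lem:g}\eqref{it:g1} show that $\omega_m(b)\lesssim t+\omega_m(g)\lesssim t(n/m)^{1/d}$. This proves \eqref{eq:mono}.

\eqref{it:K}: The bound $\omega_n(b)\lesssim K_n(b)$ follows from \eqref{eq:triangle} and Lemma \ref{lem:g}\eqref{it:g2}. Conversely, the function $g$ of Proposition \ref{prop:dec} satisfies $\lip g\lesssim tF$ by Ahlfors regularity, with $F$ as in \eqref{eq:F}. Hence $\Norm{\lip g}{L^d(\nu)}\lesssim tn^{1/d}$, and $K_n(b)\lesssim t$ for every $t>\omega_n(b)$.

\eqref{it:inv}: We use the standard discretisation of a quasi-concave function; see \cite{BK}. Let $n_0:=1$, and let $n_{j+1}$ be the least $n>n_j$ such that both
\begin{equation}\label{eq:two}
  s_n\leq\tfrac12 s_{n_j}\qquad\text{and}\qquad n^{\frac1d}s_n\geq 2n_j^{\frac1d}s_{n_j}.
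\end{equation}
If there is no such $n$, we put $n_{j+1}:=\infty$ and $s_\infty:=\lim_n s_n$, and stop.

As $X$ is unbounded, there are infinitely many cubes $Q\in\D_0$ with pairwise disjoint balls $B_Q$. For each of them, pick a child $Q'$ and let $\phi_Q:=(1-\rho(\cdot,z_{Q'})/(c_0\ell_1))_+$. This function vanishes outside $Q'$, in particular on another child of $Q$, so that $\osc_\mu(\phi_Q;B_Q)\sim 1$. Choose disjoint families $\mathscr Q_j$ of these cubes with $\#\mathscr Q_j=n_j$, and let
\begin{equation*}
  b:=\sum_j s_{n_j}\sum_{Q\in\mathscr Q_j}\phi_Q.
\end{equation*}
Given $n$, let $g$ be the part of this sum with $n_j\leq n$. Then $\Norm{b-g}{\infty}\leq s_n$, and
\begin{equation*}
  \Norm{\lip g}{L^d(\nu)}^d\lesssim\sum_{j:\,n_j\leq n}n_js_{n_j}^d\lesssim ns_n^d
\end{equation*}
by the second condition in \eqref{eq:two}. Hence $\omega_n(b)\lesssim K_n(b)\lesssim s_n$.

In the other direction, it is clear that $\omega_n(b)\gtrsim s_{n_j}$ whenever $n\leq n_j$. Let $n_j\leq n<n_{j+1}$. Each condition in \eqref{eq:two} persists once it holds, so one of them fails on the whole interval $[n_j,n_{j+1})$. If it is the first, then $s_n\leq s_{n_j}\leq 4s_{n_{j+1}}\lesssim\omega_n(b)$, where we used $s_{k+1}\geq\frac12 s_k$. If it is the second, then
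\begin{equation*}
  s_n\leq 2\Big(\frac{n_j}{n}\Big)^{\frac1d}s_{n_j}
  \lesssim\Big(\frac{n_j}{n}\Big)^{\frac1d}\omega_{n_j}(b)\lesssim\omega_n(b)
\end{equation*}
by \eqref{eq:mono}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} on general commutators}\label{sec:main}

By Proposition \ref{prop:omega}, only part \eqref{it:term} remains. For a small $\eps>0$, let
\begin{equation*}
  u:=\min\{2,q-2\eps\},\qquad v:=\max\{2,q+2\eps\},\qquad
  \gamma:=\frac12+\frac1v-\frac1u.
\end{equation*}
As $\eps\to 0$, we have $\gamma\to 1/\max\{q,q'\}$. By \eqref{eq:eta}, we can fix $\eps$ so that $u>1$, $\gamma>0$ and
\begin{equation}\label{eq:beta}
  \beta:=\frac\eta\Delta+\gamma>\frac1d.
\end{equation}

Given $\Lambda\geq 1$, let $\sigma_i^Q$ be the restriction of $\sigma_i$ to $\Lambda Q$, normalised to be a probability measure. For a bounded kernel $\kappa$ that vanishes outside $\Lambda Q\times\Lambda Q$, let $\Norm{\kappa}{Q}$ be the norm of the operator
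\begin{equation*}
  f\mapsto\int\kappa(\cdot,y)f(y)\ud\sigma_2^Q(y),\qquad
  L^{q-\eps}(\sigma_2^Q)\to L^{q+\eps}(\sigma_1^Q).
\end{equation*}
Clearly $\Norm{\kappa}{Q}\leq\sup\abs{\kappa}$. The first lemma is a version of the usual weighted bound for sparse operators; cf.\ \cite{Lerner}.

\begin{lemma}\label{lem:sparse}
If $\mathscr Q$ is a finite sparse family, then the operator
\begin{equation*}
  Uf(x):=\sum_{Q\in\mathscr Q}\frac{1}{\mu(Q)}\int\kappa_Q(x,y)f(y)\ud\mu(y)
\end{equation*}
satisfies $\Norm{U}{\bddlin(L^q(w))}\lesssim\max_{Q\in\mathscr Q}\Norm{\kappa_Q}{Q}$.
\end{lemma}

\begin{proof}
Let the maximum be $1$. Write $f\ud\mu=f_2\ud\sigma_2$, so that $\Norm{f}{L^q(w)}=\Norm{f_2}{L^q(\sigma_2)}$, and let $f_1\in L^{q'}(\sigma_1)$. With $F_1:=M^{\sigma_1}_{(q+\eps)'}f_1$ and $F_2:=M^{\sigma_2}_{q-\eps}f_2$, we have
\begin{equation*}
\begin{split}
  \Big|\int f_1\,Uf\ud\sigma_1\Big|
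  &\leq\sum_{Q\in\mathscr Q}\frac{\sigma_1(\Lambda Q)\sigma_2(\Lambda Q)}{\mu(Q)}\inf_Q F_1\inf_Q F_2 \\
  &\lesssim\sum_{Q\in\mathscr Q}\sigma_1(\hat Q)^{\frac{1}{q'}}\inf_Q F_1\cdot\sigma_2(\hat Q)^{\frac1q}\inf_Q F_2
  \leq\Norm{F_1}{L^{q'}(\sigma_1)}\Norm{F_2}{L^q(\sigma_2)}
\end{split}
\end{equation*}
by \eqref{eq:Aq}, doubling, H\"older's inequality and the disjointness of the cubes $\hat Q$. The maximal inequalities finish the proof.
\end{proof}

By the rank of a bounded kernel, we mean the least number of terms in a representation $\sum_i e_i(x)f_i(y)$ with bounded factors.

\begin{lemma}\label{lem:svd}
Let $\kappa$ be a kernel on a product of two probability spaces, with $\abs{\kappa}\leq 1$. For each $m\geq 1$, there is a bounded kernel $\kappa'$ of rank less than $m$ such that the integral operator with kernel $\kappa-\kappa'$ has norm at most $m^{-\gamma}$ from $L^u$ to $L^v$.
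\end{lemma}

\begin{proof}
The operator $E$ with kernel $\kappa$ has Hilbert--Schmidt norm at most $1$, and it is a contraction $L^2\to L^\infty$ and $L^1\to L^2$. Let $E'$ consist of the first $m-1$ terms of its Schmidt expansion. The singular functions are bounded, since they lie in the ranges of $E$ and $E^*$. We have $E-E'=E\Pi=\Pi'E$ for two orthogonal projections $\Pi$ and $\Pi'$. Hence $E-E'$ is also a contraction $L^2\to L^\infty$ and $L^1\to L^2$, and its norm on $L^2$ is $a_m(E)\leq m^{-1/2}$. Since
\begin{equation*}
  \Big(\frac1u,\frac1v\Big)=2\gamma\Big(\frac12,\frac12\Big)
  +\Big(1-\frac2v\Big)\Big(\frac12,0\Big)+\Big(\frac2u-1\Big)\Big(1,\frac12\Big)
\end{equation*}
is a convex combination, the claim follows from the Riesz--Thorin theorem.
\end{proof}

\begin{proposition}\label{prop:upper}
Under the assumptions of Theorem \ref{thm:main}, even without non-degeneracy, we have $a_n([b,T])\lesssim\omega_n(b)$ for all $n\geq 1$.
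\end{proposition}

\begin{proof}
Let $\omega_n(b)<t<\infty$, and let $g$ be given by Proposition \ref{prop:dec}. By \eqref{eq:CRW}, we have $\Norm{[b-g,T]}{}\lesssim t$. It remains to show that $a_n([g,T])\lesssim t$.

{\em Step 1: Decomposition of the kernel.} For bounded functions $f_1,f_2$ of bounded support,
\begin{equation}\label{eq:kernel}
  \int f_1\,[g,T]f_2\ud\mu=\iint(g(x)-g(y))K(x,y)f_1(x)f_2(y)\ud\mu(y)\ud\mu(x),
\end{equation}
and the double integral converges absolutely because $g$ is Lipschitz. To verify \eqref{eq:kernel}, split both functions along $\D_k$. The contribution of the pairs of cubes $P,P'$ with $\dist(P,P')>\ell_k$ is given by the kernel, and it tends to the right-hand side as $k\to\infty$. For each other pair, we may replace $g$ by $g-g(z_P)$, which is $O(\ell_k)$ on $P\cup P'$. Each cube occurs in boundedly many such pairs, so their total contribution is $O(\ell_k\Norm{f_1}{L^2(\mu)}\Norm{f_2}{L^2(\mu)})$, which tends to zero.

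Let $Q^{(1)}$ be the parent of $Q$. Fix $\Lambda_0$ so large that $\Lambda_0Q\subset\Lambda_0Q^{(1)}$, and that the H\"older estimate for $K$ applies to all $x,x'\in Q$ and $y\notin\Lambda_0Q$. The sets
\begin{equation*}
  W_Q:=Q\times(\Lambda_0Q^{(1)}\setminus\Lambda_0Q),\qquad Q\in\D,
\end{equation*}
partition $\{(x,y):x\neq y\}$, and $W_Q\subset\Lambda Q\times\Lambda Q$ with $\Lambda:=(\Lambda_0+1)/\delta$. The kernel in \eqref{eq:kernel} is thus $\sum_Q\kappa_Q/\mu(Q)$, where
\begin{equation*}
  \kappa_Q(x,y):=(g(x)-g(y))K_Q(x,y),\qquad K_Q:=\mu(Q)1_{W_Q}K,\qquad\abs{K_Q}\lesssim 1.
\end{equation*}

Fix $R>\max\{d,\Delta\}$ with $\frac1R\leq\frac1u-\frac{1}{q-\eps}$ and $\frac1R\leq\frac{1}{q+\eps}-\frac1v$, and let
\begin{equation*}
  \lambda_Q:=\Norm{g-\ave{g}_Q^\nu}{L^R(\sigma_1^Q)}+\Norm{g-\ave{g}_Q^\nu}{L^R(\sigma_2^Q)}.
\end{equation*}
Lemma \ref{lem:g}\eqref{it:g1}, applied to $\sigma_1$ and $\sigma_2$, gives
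\begin{equation}\label{eq:lambda}
  \lambda_k^*\lesssim t\Big[\Big(\frac nk\Big)^{\frac1d}+\Big(\frac nk\Big)^{\frac1R}\Big],\qquad k\geq 1.
\end{equation}

{\em Step 2: Approximation of one piece.} We claim that, for each $m\geq 1$, there is a bounded kernel $\kappa_Q^m$ on $\Lambda Q\times\Lambda Q$ with
\begin{equation}\label{eq:local}
  \rank\kappa_Q^m\leq 4(m-1),\qquad\Norm{\kappa_Q-\kappa_Q^m}{Q}\lesssim m^{-\beta}\lambda_Q.
\end{equation}
If $Q\in\D_k$, replacing $x$ in $K_Q(x,y)$ by the centre of $Q_{k+j}(x)$ produces a kernel of rank $O(\delta^{-j\Delta})$, by assumption \eqref{it:sep}, at the cost of a uniform error $O(\delta^{j\eta})$. Hence $K_Q$ is uniformly within $O(m^{-\eta/\Delta})$ of a kernel of rank less than $m$; for small $m$, we take the zero kernel. Applying Lemma \ref{lem:svd} to the difference, we find a kernel $K_Q^m$ of rank at most $2(m-1)$ such that the operator $E$ with kernel $K_Q-K_Q^m$ has norm $O(m^{-\beta})$ from $L^u(\sigma_2^Q)$ to $L^v(\sigma_1^Q)$.

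Let $\kappa_Q^m(x,y):=(g(x)-g(y))K_Q^m(x,y)$. Then $\kappa_Q-\kappa_Q^m$ is the kernel of $\tilde gE-E\tilde g$, where $\tilde g:=g-\ave{g}_Q^\nu$. H\"older's inequality and the choice of $R$ give \eqref{eq:local}.

{\em Step 3: Distribution of the rank.} List the cubes with $\lambda_Q>0$ in decreasing order of $\lambda_Q$; for all other cubes, $\kappa_Q=0$. For $i\in\Z$, let $\mathscr Q_i$ consist of the cubes whose position in the list lies in $(2^{i-1}n,2^in]$. By \eqref{eq:lambda},
\begin{equation*}
  \lambda_Q\lesssim t(2^{-i/d}+2^{-i/R}),\qquad Q\in\mathscr Q_i.
\end{equation*}
Using Lemma \ref{lem:tree} repeatedly to remove at least half of the remaining cubes, we split $\mathscr Q_i$ into sparse families $\mathscr Q_{ij}$, $j\geq 0$, with $\#\mathscr Q_{ij}\leq 2^{i-j}n$. For $Q\in\mathscr Q_{ij}$, we apply \eqref{eq:local} with
\begin{equation*}
  m=m_{ij}:=\lceil 2^{j-i}/p_{ij}\rceil,\qquad p_{ij}:=64(1+i^2)(1+j^2).
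\end{equation*}
The operator $A$ with kernel $\sum_{i,j}\sum_{Q\in\mathscr Q_{ij}}\kappa_Q^{m_{ij}}/\mu(Q)$ is a finite sum, and
\begin{equation*}
  \rank A\leq\sum_{i,j}2^{i-j}n\cdot 4(m_{ij}-1)\leq 4n\sum_{i,j}p_{ij}^{-1}<n.
\end{equation*}
By Lemma \ref{lem:sparse} and \eqref{eq:local}, the error caused by the family $\mathscr Q_{ij}$ is an operator of norm at most a constant times $t(2^{-i/d}+2^{-i/R})m_{ij}^{-\beta}$. For $i>0$, we use $m_{ij}^{-\beta}\leq m_{ij}^{-1/(2R)}$. The sum of all these norms is then dominated by
\begin{equation*}
  t\sum_{i\leq 0}\sum_{j\geq 0}2^{-\frac id}(2^{i-j}p_{ij})^\beta
  +t\sum_{i>0}\sum_{j\geq 0}2^{-\frac iR}(2^{i-j}p_{ij})^{\frac{1}{2R}}\lesssim t,
\end{equation*}
where the first series converges by \eqref{eq:beta}. By \eqref{eq:kernel} and dominated convergence, the sum of the error operators is $[g,T]-A$. Thus $a_n([g,T])\lesssim t$.
\end{proof}

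We first prove the lower bound in an averaged form. The argument is a variant of the duality method of \cite{RS:NWO}.

\begin{lemma}\label{lem:lower}
Let $K$ be a non-degenerate standard kernel and $b\in L^1_{\loc}(\mu)$. Suppose that $A\in\bddlin(L^q(w))$ satisfies
\begin{equation*}
  \int f\,Ae\ud\mu=\iint(b(x)-b(y))K(x,y)f(x)e(y)\ud\mu(y)\ud\mu(x)
\end{equation*}
for all bounded $e,f$ whose supports are bounded and at a positive distance from each other. Then
\begin{equation*}
  \omega_{2n}(b)\lesssim\frac1n\sum_{k=1}^n a_k(A),\qquad n\geq 1.
\end{equation*}
\end{lemma}

\begin{proof}
We first find, for a fixed $\Lambda$ and each $Q\in\D$, functions with
\begin{equation}\label{eq:test}
  \abs{e_Q},\abs{f_Q}\leq 1_{\Lambda Q},\qquad
  \frac{1}{\mu(Q)}\int f_Q\,Ae_Q\ud\mu\gtrsim\osc_\mu(b;B_Q).
\end{equation}
Write $B:=B_Q=B(x_0,r)$, and let $L$ be large. By non-degeneracy, there is $y_0$ with $\rho(x_0,y_0)\sim Lr$ such that $K_0:=K(x_0,y_0)$ satisfies $\abs{K_0}\gtrsim V(x_0,y_0)^{-1}$, or the same holds for $K(y_0,x_0)$. We treat the first case; in the second, the two variables change roles. With $B':=B(y_0,r)$, the H\"older estimate gives $\abs{K-K_0}\leq\frac16\abs{K_0}$ on $B\times B'$, once $L$ is fixed large enough. Now
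\begin{equation*}
\begin{split}
  \osc_\mu(b;B)\leq I &:=\fint_B\fint_{B'}\abs{b(x)-b(y)}\ud\mu(y)\ud\mu(x) \\
  &\leq 2\fint_B\abs{b-\ave{b}_{B'}^\mu}\ud\mu+\fint_{B'}\abs{b-\ave{b}_B^\mu}\ud\mu,
\end{split}
\end{equation*}
so one of the last two averages is at least $I/3$. That average is equal to
\begin{equation*}
  \fint_B\fint_{B'}(b(x)-b(y))f(x)e(y)\ud\mu(y)\ud\mu(x)
\end{equation*}
for some $\abs{f}\leq 1_B$ and $\abs{e}\leq 1_{B'}$, one of which is an indicator. It follows that
\begin{equation*}
  \Big|\int f\,Ae\ud\mu\Big|\geq\abs{K_0}\mu(B)\mu(B')\Big(\frac I3-\frac I6\Big)\gtrsim\mu(Q)I.
\end{equation*}
Multiplying $f$ by a unimodular constant, we obtain \eqref{eq:test}.

Let $0<t<\omega_{2n}(b)$. At least $2n$ cubes satisfy $\osc_\mu(b;B_Q)>t$, and Lemma \ref{lem:tree} selects a sparse family $\mathscr Q$ of $n$ of them. The operator
\begin{equation*}
  Uh:=\sum_{Q\in\mathscr Q}\frac{e_Q}{\mu(Q)}\int f_Qh\ud\mu
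\end{equation*}
has rank at most $n$, and $\Norm{U}{}\lesssim 1$ by Lemma \ref{lem:sparse}. By \eqref{eq:test}, we have $\tr(AU)\gtrsim nt$.

On the other hand, every operator $F$ of finite rank on a Banach space satisfies $\abs{\tr F}\lesssim\sum_k a_k(F)$; see \cite{Pietsch}. We recall the reason. Choose $F_j$ of rank less than $2^j$ with $\Norm{F-F_j}{}\leq 2a_{2^j}(F)$, so that $F_0=0$ and $F_j=F$ for large $j$. The trace of an operator of finite rank is the sum of its eigenvalues, whence $\abs{\tr(F_{j+1}-F_j)}\leq 2^{j+2}\cdot 4a_{2^j}(F)$, and it suffices to sum over $j$. For $F=AU$, we have $a_k(F)\lesssim a_k(A)$ for all $k$, and $a_k(F)=0$ for $k>n$. Thus $nt\lesssim\sum_{k\leq n}a_k(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:term}]
If $b\notin\BMO(\mu)$, then $\omega_n(b)=\infty$ for every $n$, since the function $g$ of Proposition \ref{prop:dec} is bounded. Lemma \ref{lem:lower} then shows that no bounded operator has the kernel of $[b,T]$, and both sides of \eqref{it:term} are infinite.

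Let $b\in\BMO(\mu)$, so that $a_n:=a_n([b,T])$ and $\omega_n:=\omega_n(b)$ are finite. Proposition \ref{prop:upper} gives $a_n\lesssim\omega_n$. For the converse, let $N=Ln$, where the integer $L\geq 1$ is to be chosen. By Proposition \ref{prop:upper} and \eqref{eq:mono},
\begin{equation*}
  a_k\lesssim\omega_k\lesssim\Big(\frac Nk\Big)^{\frac1d}\omega_{2N},\qquad k\leq n.
\end{equation*}
Since $d>1$, Lemma \ref{lem:lower} now gives
\begin{equation}\label{eq:absorb}
  \omega_{2N}\lesssim\frac1N\sum_{k=1}^n a_k+a_n
  \lesssim L^{\frac1d-1}\omega_{2N}+a_n,
\end{equation}
with constants independent of $L$. For a large fixed $L$, the first term on the right can be absorbed. Another application of \eqref{eq:mono} yields $\omega_n\lesssim\omega_{2Ln}\lesssim a_n$.

Together with Proposition \ref{prop:omega}, this proves all of Theorem \ref{thm:main}.
\end{proof}

\section{Proofs of Corollaries \ref{cor:ideal} and \ref{cor:concrete}}\label{sec:cor}

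\begin{proof}[Proof of Corollary \ref{cor:ideal}]
Let $A_1,A_2$ be compact operators on a Hilbert space with $a_n(A_1)\leq Ca_n(A_2)$ for all $n$. Mapping the Schmidt vectors of one operator to those of the other gives $A_1=UA_2V$ with $\Norm{U}{}\leq C$ and $\Norm{V}{}\leq 1$.

\eqref{it:ideal}: By Theorem \ref{thm:main}\eqref{it:term}, the commutator and the diagonal operator are simultaneously bounded and simultaneously compact. In the latter case, each of them factors through the other. This suffices, since a proper ideal on a separable Hilbert space consists of compact operators.

\eqref{it:factor}: Proposition \ref{prop:upper} and Theorem \ref{thm:main}\eqref{it:term} give $a_n([b,S])\lesssim\omega_n(b)\lesssim a_n([b,T])$.

\eqref{it:liminf}: In Theorem \ref{thm:main}\eqref{it:mono}, take the lower limit in $n$ and then the supremum in $m$. The reverse inequality is trivial. If the lower limit is zero, then $\omega_1(b)=0$, so that $b$ is constant almost everywhere on each ball $B_Q$, and hence on $X$.
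\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:concrete}]
Let $\nu$ be the Lebesgue measure on $X$. It is Ahlfors $d$-regular and supports the $(1,1)$-Poincar\'e inequality, and assumption \eqref{it:sep} holds with $\Delta=d$. The kernel of $T$ is standard and non-degenerate with $\eta=1$. This is evident for the Riesz transforms; for the Bessel--Riesz transforms, see \cite[Lemmas 2.5 and 2.6]{FLLX} and \cite[Section 5]{Hyt:Osc}. Thus \eqref{eq:eta} holds for every $q\in(1,\infty)$, and Theorem \ref{thm:main} applies. Moreover, $\BMO(\mu)=\BMO(X)$ with equivalent norms, because $x_d^{2\lambda}$ is an $A_\infty$ weight \cite[Theorem 5]{MW}.

Lipschitz functions satisfy $\abs{\nabla g}=\lip g$ almost everywhere, so ``$\gtrsim$'' follows from Theorem \ref{thm:main}\eqref{it:K}. For ``$\lesssim$'', we recall that
\begin{equation*}
  \Norm{[g,T]}{S^{d,\infty}(L^2(\mu))}\lesssim\Norm{\nabla g}{L^d(X)},\qquad g\in\dot W^{1,d}(X);
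\end{equation*}
see \cite{CST,RS:end} for the Riesz transforms and \cite{FLSZ,Hyt:Osc} for the Bessel--Riesz transforms. By Theorem \ref{thm:main}\eqref{it:term} on $L^2(\mu)$, this means that $\omega_n(g)\lesssim n^{-1/d}\Norm{\nabla g}{L^d(X)}$. We conclude by \eqref{eq:triangle} and Theorem \ref{thm:main}\eqref{it:term} on $L^q(w)$.
\end{proof}

\section{Final comments}\label{sec:comments}

The arguments of \cite{Hyt:Sp,Hyt:Osc,RS:NWO} pass between the sequences $a_n([b,T])$ and $\omega_n(b)$ through maps that are bounded on a range of sequence spaces. Such maps may spread out a few large terms, as the averages in Lemma \ref{lem:lower} do. In fact, it is shown in \cite{Hyt:rough} that even a lower limit cannot in general be transferred by interpolation alone. That paper overcomes the difficulty by an absorption argument, to which \eqref{eq:absorb} is closely related. There, the large terms are controlled by the Sobolev norm of $b$, which must therefore be assumed finite. Here, they are controlled by \eqref{eq:mono}, which holds for every $b$.

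The assumptions play separate roles in the proof:
\begin{enumerate}[\rm(a)]
  \item Proposition \ref{prop:dec} uses only doubling and the dyadic structure.
  \item The Poincar\'e inequality is applied only to Lipschitz functions, in Lemma \ref{lem:g}. The multiplier $b$ is never integrated against $\nu$.
  \item The cancellation of $T$ enters the estimates only through \eqref{eq:CRW}. The Lipschitz part is handled by the size and smoothness of the kernel, in the spirit of \cite{RS:NWO}, and no dyadic representation of $T$ is needed.
  \item The condition $d>1$ makes the exponent of $L$ in \eqref{eq:absorb} negative. The example of the Hilbert transform in the Introduction shows that it cannot be dropped.
\end{enumerate}

All our conclusions hold up to multiplicative constants. They do not contain the exact limits of \cite{FLSZ,FSZ}, which concern particular operators and Sobolev multipliers as $n\to\infty$. Theorem \ref{thm:main} complements those formulas by giving the order of magnitude for every multiplier and every $n$.

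\end{document}
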